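\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Conical 3-uniform measures: a short proof of Nimer's theorems and a classification in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nimer found an infinite family of $3$-uniform measures extending the light cone, and determined the conical $3$-uniform measures in $\RR^5$. We give a short proof of both results that uses only textbook measure theory and surface theory. The argument does not depend on the ambient dimension. It shows that every conical $3$-uniform measure in $\RR^d$ is carried by the cone over finitely many equal, parallel $2$-spheres with distance symmetric centers.
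\end{abstract}

\section{Introduction}

Uniform measures are the blow-ups of measures with positive finite density, and for this reason they lie at the center of Preiss's rectifiability theorem \cite{P}. A nonzero Radon measure $\nu$ in $\RR^d$ is \emph{$n$-uniform} if, for some $c>0$,
\[
\nu(B(x,R))=cR^n\qquad\text{for all }x\in\supp(\nu),\ R>0.
\]
It is \emph{conical} if $t\supp(\nu)=\supp(\nu)$ for all $t>0$. Preiss observed that $\HH^3$ on the light cone $\{x_4^2=x_1^2+x_2^2+x_3^2\}$ is $3$-uniform. Kowalski and Preiss \cite{KoP} showed that this cone and its products with Euclidean spaces are the only non-flat examples in codimension one. Three decades later, Nimer proved the following two theorems.

\begin{theorem}[\cite{N2}]\label{family}
For an integer $k\ge0$, let
\[
C_k=\left\{x\in\RR^{k+4}\;;\;x_4^2=x_1^2+x_2^2+x_3^2,\ \ x_{l+4}^2=2^lx_4^2\text{ for }1\le l\le k\right\}.
\]
Then $\HH^3(C_k\cap B(x,R))=\frac43\pi R^3$ whenever $x\in C_k$ and $R>0$.
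\end{theorem}

\begin{theorem}[\cite{N2}]\label{five}
Up to isometry, the conical $3$-uniform measures in $\RR^5$ are exactly the measures $c\,\HH^3\res\Sigma$, where $c>0$ and $\Sigma$ is a $3$-plane, $C_0\times\{0\}$ or $C_1$.
\end{theorem}

We derive both from one statement, which needs a definition.

\begin{definition}
A set $X\subset\RR^{d-3}$ of $N\ge1$ points is \emph{distance symmetric} if every $\xi\in X$ satisfies
\[
|\xi|^2=N-1\qquad\text{and}\qquad\{\ip{\xi}{\eta}\;;\;\eta\in X\}=\{N-1,N-3,\dots,1-N\}.
\]
We write $\Sigma(X)=\{t(u,\xi)\;;\;t\ge0,\ u\in\Sph^2,\ \xi\in X\}\subset\RR^d$.
\end{definition}

The distances from any point of $X$ to the others are then $2\sqrt j$, $1\le j<N$. So this is the notion introduced in \cite{N2}, centered and rescaled.

\begin{theorem}\label{main}
Up to orthogonal transformations, the conical $3$-uniform measures in $\RR^d$ are exactly the measures $c\,\HH^3\res\Sigma(X)$, where $c>0$ and $X\subset\RR^{d-3}$ is distance symmetric. For $c=1$, every ball of radius $R$ centered on $\Sigma(X)$ has measure $\frac43\pi R^3$.
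\end{theorem}

Nimer proves that these measures are uniform for every $d$, and that there are no others for $d=5$. Her proof of the latter uses that two linear $3$-planes in $\RR^5$ share a line. We know of no earlier proof for $d>5$, though we recall that an early preprint of \cite{N2} announced a characterization without mentioning a restriction on $d$.

We keep the plan of \cite{N2}: intersect the support with the unit sphere, show that the intersection $\Omega$ consists of round $2$-spheres, and locate the spheres with Archimedes's theorem. In \cite{N2} the spheres are obtained from the Kirchheim--Preiss structure theorem \cite{KiP}, \L ojasiewicz's stratification, the $C^{1,\alpha}$ regularity theorem of \cite{N1} and a Taylor expansion in coordinates. They are located by an induction on layers which compares coefficients of quadrics, followed by the classification of compactly supported uniformly distributed measures in the plane \cite{KiP}. We need none of these results or computations, chiefly because of two observations.

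First, the excess area of a small ball on a surface has a nonnegative $\rho^4$ coefficient. Hence any smooth surface \emph{contained} in $\Omega$ is umbilic, and we never have to show that $\Omega$ is a manifold near a given point. Second, a comparison of masses shows that the point of such a sphere nearest to a given $y\in\Omega$ is also the nearest point of the solid ball it bounds. Convexity then forces all the spheres to be translates of one another, in one step and in any dimension.

Section 2 passes from the cone to the unit sphere. Section 3 proves Theorems \ref{main} and \ref{five}. Section 4 reduces Theorem \ref{family} to the uniqueness of binary expansions. A reader interested only in the examples needs just Lemma \ref{cone}(1), Lemma \ref{tiling} and Section 4.

\section{Preliminaries}

\subsection{Classical facts}

Balls are closed, submanifolds are embedded, and $P_V$ is the orthogonal projection onto $V$. We quote two textbook theorems.

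\begin{theorem}[Differentiation of measures, {\cite[Lemma 2.13]{M}}]\label{diff}
Let $\mu,\lambda$ be Radon measures in $\RR^d$, let $A\subset\supp(\lambda)$ be Borel and let $0\le t<\infty$. If $\mu(B(x,\rho))/\lambda(B(x,\rho))\to t$ as $\rho\to0$ for every $x\in A$, then $\mu\res A=t\,\lambda\res A$.
\end{theorem}

\begin{theorem}[Umbilic surfaces, {\cite[Chapter 7]{Sp}}]\label{umb}
Let $M\subset\RR^d$ be a connected smooth surface with second fundamental form $h$. If $h(v,v)=h(w,w)$ and $h(v,w)=0$ for all orthonormal tangent vectors $v,w$, then $M$ lies in a $2$-plane or in a round $2$-sphere.
\end{theorem}

For a measure $\sigma$ in $\RR^d$ and $x\in\RR^d$, let $\sigma_x$ be the image of $\sigma$ under $y\mapsto\ip xy$. For a linear $3$-plane $V$, a vector $\xi\perp V$ and $r>0$, put
\[
S(V,\xi,r)=\{\xi+a\;;\;a\in V,\ |a|=r\}.
\]
Archimedes's theorem says that area on a round $2$-sphere projects to a uniform distribution on any diameter. We use it in the form
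\begin{equation}\label{arch}
\big(\HH^2\res S(V,\eta,r)\big)_x=2\pi\,\LL^1\res\big[\ip\xi\eta-r^2,\ \ip\xi\eta+r^2\big]\qquad\text{for }x\in S(V,\xi,r).
\end{equation}

\subsection{The spherical component}

\begin{definition}
A nonzero finite Borel measure $\sigma$ on $\Sph^{d-1}$ is \emph{Archimedean} if $\sigma_x=2\pi\,\LL^1\res[-1,1]$ for every $x\in\supp(\sigma)$.
\end{definition}

The model is area on $\Sph^2\subset\RR^3$. Since $|x-y|^2=2-2\ip xy$ on the unit sphere, an Archimedean measure satisfies
\begin{equation}\label{balls}
\sigma(B(x,\rho))=\pi\rho^2\qquad\text{for }x\in\supp(\sigma),\ 0<\rho\le2.
\end{equation}

Let $\widehat\sigma$ be the image of $\rho^2\,d\rho\,d\sigma(y)$ under $(\rho,y)\mapsto\rho y$, $\rho>0$. Its support is the cone over $\supp(\sigma)$. In the model case $\widehat\sigma=\LL^3$. The next lemma is known, see \cite[3.10]{P} and \cite{N1,N2}, and the use of Gaussian moments is due to Preiss.

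\begin{lemma}\label{cone}
\begin{enumerate}
\item If $\sigma$ is Archimedean, then $\nu=\widehat\sigma$ satisfies
\begin{equation}\label{unif}
\nu(B(z,R))=\tfrac43\pi R^3\qquad\text{for }z\in\supp(\nu),\ R>0.
\end{equation}
\item Every nonzero conical Radon measure $\nu$ satisfying \eqref{unif} equals $\widehat\sigma$ for some Archimedean $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $z=tx$ with $t\ge0$ and $x\in\supp(\sigma)$. As $|\rho y-tx|^2=\rho^2-2\rho t\ip xy+t^2$, the number $\widehat\sigma(B(tx,R))$ depends only on $t$, $R$ and $\sigma_x$. So it is the same as in the model case.

(2) For $t>0$, the measure $A\mapsto t^{-3}\nu(tA)$ has the same support as $\nu$ and also satisfies \eqref{unif}. By Theorem \ref{diff} it equals $\nu$. Put $\sigma(E)=3\nu(\{\rho y\;;\;0<\rho\le1,\ y\in E\})$. Then $\nu$ and $\widehat\sigma$ agree on all sectors $\{\rho y\;;\;0<\rho\le t,\ y\in E\}$, and neither charges the origin, so $\nu=\widehat\sigma$.

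Let $x\in\supp(\sigma)$ and $t\ge0$. By \eqref{unif}, $\int e^{-|z-tx|^2}d\nu(z)=\pi^{3/2}$, that is,
\[
\pi^{3/2}e^{t^2}=\int e^{2t\ip xz-|z|^2}d\nu(z)=\sum_{k=0}^\infty\frac{(2t)^k}{k!}\int_0^\infty\rho^{k+2}e^{-\rho^2}d\rho\int_{-1}^1s^k\,d\sigma_x(s).
\]
This identity determines the moments of $\sigma_x$, and hence $\sigma_x$. It also holds in the model case, so $\sigma_x=2\pi\,\LL^1\res[-1,1]$.
\end{proof}

\section{Structure of the spherical component}

In Theorems \ref{spheres} and \ref{parallel} and Lemma \ref{proj}, $\sigma$ is an Archimedean measure on $\Sph^{d-1}$ with support $\Omega$.

\subsection{Almost every point lies on a 2-sphere}

\begin{theorem}\label{spheres}
We have $\sigma=\HH^2\res\Omega$, and $\Omega$ is the union of countably many round $2$-spheres and a set $Z$ with $\HH^2(Z)=0$. Every round $2$-sphere contained in $\Omega$ has the form $S(V,\xi,r)$ and is open in $\Omega$.
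\end{theorem}

The proof uses two lemmas. The first is folklore.

\begin{lemma}\label{pieces}
The common zero set $F$ of a family of polynomials on $\RR^d$ is a countable union of connected analytic submanifolds.
\end{lemma}

\begin{proof}
We show by induction on $\dim M$ that $F\cap M$ is such a union for every connected analytic submanifold $M$, and then take $M=\RR^d$. The claim is clear if $M$ is a point or if $M\subset F$. Otherwise some $f$ in the family is not identically zero on $M$, so its zeros on $M$ have finite order. Cover $M$ by countably many charts. In a chart, each zero of $f$ lies in one of the sets $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$. These are analytic hypersurfaces of $M$, with countably many components in all. Apply the induction hypothesis to each component.
\end{proof}

The second rests on the expansion of the area of a small extrinsic ball, which appears in \cite{KoP}, \cite{KaP} and the appendix of \cite{N2}. We need only a lower bound, and geodesic polar coordinates give it quickly.

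\begin{lemma}\label{excess}
Let $M\subset\RR^d$ be a connected smooth surface such that $\HH^2(M\cap B(x,\rho))\le\pi\rho^2$ for every $x\in M$ and all small $\rho$. Then $M$ lies in a $2$-plane or in a round $2$-sphere.
\end{lemma}

\begin{proof}
Fix $x\in M$ and let $K$ be the Gauss curvature at $x$. In geodesic polar coordinates about $x$ the area element is $(t-Kt^3/6+O(t^4))\,dt\,d\theta$. Let $\gamma$ be the geodesic leaving $x$ with unit velocity $v_\theta$, and put $\kappa(\theta)=|\gamma''(0)|=|h(v_\theta,v_\theta)|$. From $|\gamma'|=1$ we get $\ip{\gamma'}{\gamma''}=0$ and $\ip{\gamma'}{\gamma'''}=-|\gamma''|^2$. Taylor's formula then gives, uniformly in $\theta$,
\[
|\gamma(t)-x|=t-\kappa(\theta)^2t^3/24+O(t^4).
\]
So for a suitable constant $C$ and small $\rho$, the ball $B(x,\rho)$ contains the region $t\le\rho+\kappa(\theta)^2\rho^3/24-C\rho^4$. The area of this region is
\[
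\pi\rho^2+\frac{\rho^4}{24}\int_0^{2\pi}\big(\kappa(\theta)^2-K\big)\,d\theta+O(\rho^5),
\]
so the integral is at most $0$. With $v=v_\theta$ and $w=v_{\theta+\pi/2}$, the Gauss equation $K=\ip{h(v,v)}{h(w,w)}-|h(v,w)|^2$ reads
\[
\kappa(\theta)^2+\kappa(\theta+\pi/2)^2-2K=|h(v,v)-h(w,w)|^2+2|h(v,w)|^2.
\]
Integrating in $\theta$ shows that the right side vanishes identically. Theorem \ref{umb} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
As in \cite{KiP}, we describe $\Omega$ by moments. Its points satisfy the polynomial equations
\begin{equation}\label{poly}
|x|^2=1,\qquad\int\ip xy^k\,d\sigma(y)=2\pi\int_{-1}^1s^k\,ds\quad(k\ge0).
\end{equation}
Conversely, a solution $x$ has $\sigma_x=2\pi\,\LL^1\res[-1,1]$. Then every ball about $x$ has positive measure, so $x\in\Omega$. By Lemma \ref{pieces}, $\Omega$ is a countable union of connected analytic submanifolds. After covering them by small coordinate balls, we may assume that each has finite volume.

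Let $M$ be one of them, $m=\dim M$ and $\lambda=\HH^m\res M$. At each $x\in M$ we have $\lambda(B(x,\rho))\sim\omega_m\rho^m$ as $\rho\to0$, where $\omega_m$ is the volume of the unit $m$-ball. Compare this with \eqref{balls}, using Theorem \ref{diff}. If $m\ge3$ we get $\lambda(M)=0$, which is absurd. If $m\le1$ we get $\sigma(M)=0=\HH^2(M)$. If $m=2$ we get $\sigma\res M=\HH^2\res M$. Hence $\sigma=\HH^2\res\Omega$. Let $Z$ be the union of the pieces with $m\le1$.

If $m=2$, then by \eqref{balls} and Lemma \ref{excess}, $M$ is an open subset of a $2$-plane or round $2$-sphere $S$. The equations \eqref{poly} hold on $M$, hence on $S$ by analytic continuation. So $S\subset\Omega$, and $S$ is a sphere because $\Omega$ is bounded.

Finally, let $S\subset\Omega$ be any round $2$-sphere, with center $\xi$ and radius $r$. If $\xi+a\in S$, then $|\xi\pm a|=1$, so $\xi\perp a$. Thus $S=S(V,\xi,r)$ with $r\le1$. For $x\in S$, the ball $B(x,2r)$ contains $S$, and both sets have $\sigma$-measure $4\pi r^2$. So the interior of this ball contains no point of $\Omega\setminus S$.
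\end{proof}

\subsection{The 2-spheres are translates of one another}

\begin{theorem}\label{parallel}
After an orthogonal transformation, $\Omega=r(\Sph^2\times X)$ for some $r>0$ and some finite set $X\subset\RR^{d-3}$.
\end{theorem}

The key point is that each sphere, seen from $\Omega$, behaves like a convex set.

\begin{lemma}\label{proj}
Let $S=S(V,\xi,r)\subset\Omega$. Each $y\in\Omega$ has a unique nearest point $p_S(y)$ on $S$. The map $p_S$ is Lipschitz on $\Omega$, and $x=p_S(y)$ satisfies
\begin{equation}\label{obtuse}
\ip{y-x}{x'-x}\le0\qquad\text{for all }x'\in S.
\end{equation}
\end{lemma}

\begin{proof}
The function $\ip y\cdot$ maps $S$ into an interval $I$ of length $2r|P_Vy|$. Hence
\[
4\pi r^2=\sigma(S)\le\sigma_y(I)\le4\pi r|P_Vy|,
\]
that is, $|P_Vy|\ge r$. The nearest point maximizes $\ip y\cdot$ on $S$, so it is $x=\xi+rP_Vy/|P_Vy|$. This is a Lipschitz function of $y$ on $\{|P_Vy|\ge r\}$. Since $x'-x\in V$ and $P_V(y-x)=(|P_Vy|/r-1)(x-\xi)$,
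\[
\ip{y-x}{x'-x}=\Big(\frac{|P_Vy|}r-1\Big)\big(\ip{x-\xi}{x'-\xi}-r^2\big)\le0.\qedhere
\]
\end{proof}

The end of the next proof is the familiar argument that all shortest segments between two convex sets are translates of one another; compare \cite{CG}. That components lie at constant distance was also used, for curves, by Laurain and Petrache \cite{LP}.

\begin{proof}[Proof of Theorem \ref{parallel}]
Since $\sigma\ne0$, Theorem \ref{spheres} provides a sphere $S=S(V,\xi,r)\subset\Omega$. Let $\Omega'$ be the union of all translates $S+e$, $e\perp V$, that lie in $\Omega$. They are disjoint and have equal area, so there are finitely many. We must show that $\Omega''=\Omega\setminus\Omega'$ is empty. Suppose it is not.

By Theorem \ref{spheres}, $\Omega''$ is open and closed in $\Omega$, so it is the support of $\sigma\res\Omega''$. By \eqref{arch}, $(\sigma\res\Omega')_x$ is the same for all $x\in S$. So is $\sigma_x$, and therefore so is their difference $(\sigma\res\Omega'')_x$. The largest point in the support of this difference is $\max_{y\in\Omega''}\ip xy$. Hence there is a number $D$ such that
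\[
\dist(x,\Omega'')=D\qquad\text{for all }x\in S.
\]
In particular, if $x\in S$, $y\in\Omega''$ and $|x-y|=D$, then $x=p_S(y)$. As $p_S(Z)$ has zero area, almost every $x\in S$ is at distance $D$ from one of the countably many spheres in $\Omega''$. So for one such sphere $S'$, the closed set $A=\{x\in S\;;\;\dist(x,S')=D\}$ has positive area.

Let $x,x'\in A$. Put $y=p_{S'}(x)$, $y'=p_{S'}(x')$, $e=y-x$ and $e'=y'-x'$. Applying \eqref{obtuse} to $S$ and to $S'$ gives $\ip e{x'-x}\le0\le\ip e{y'-y}$. Since $|e|=|e'|=D$,
\[
-\tfrac12|e'-e|^2=\ip e{e'-e}=\ip e{y'-y}-\ip e{x'-x}\ge0.
\]
Thus $e'=e$ and $\ip e{x'-x}=0$. In other words, a single vector $e$ satisfies $A+e\subset S'$ and is orthogonal to all differences of points of $A$.

Having positive area, $A$ contains four non-coplanar points. Their differences span $V$, so $e\perp V$. Four such points determine a round $2$-sphere, so $S'=S+e$. Then $S'\subset\Omega'$, a contradiction.
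\end{proof}

It remains to decide which sets $X$ occur.

\begin{lemma}\label{tiling}
Let $X\subset\RR^{d-3}$ have $N\ge1$ points, suppose that $\Omega=r(\Sph^2\times X)$ lies in $\Sph^{d-1}$, and let $\sigma=\HH^2\res\Omega$. Then $\widehat\sigma=\HH^3\res\Sigma(X)$, and $\sigma$ is Archimedean if and only if $X$ is distance symmetric.
\end{lemma}

\begin{proof}
The first claim is the area formula, since $(\rho,y)\mapsto\rho y$ has Jacobian $\rho^2$ on $(0,\infty)\times\Omega$.

We have $|\xi|^2=r^{-2}-1$ on $X$ and $\sigma(\Omega)=4\pi Nr^2$. So either of the two conditions forces $r^2=1/N$ and $|\xi|^2=N-1$, which we now assume. For $x=r(u,\xi)\in\Omega$, formula \eqref{arch} gives
\[
\sigma_x=2\pi\sum_{\eta\in X}\LL^1\res\left[\frac{\ip\xi\eta-1}N,\ \frac{\ip\xi\eta+1}N\right].
\]
This equals $2\pi\,\LL^1\res[-1,1]$ exactly when the $N$ intervals tile $[-1,1]$, that is, when the numbers $\ip\xi\eta$ are $N-1,N-3,\dots,1-N$.
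\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is distance symmetric, then $\HH^3\res\Sigma(X)$ satisfies \eqref{unif}, by Lemma \ref{tiling} with $r=N^{-1/2}$ and Lemma \ref{cone}(1). Conversely, by Lemma \ref{cone}(2), a conical $3$-uniform measure is a multiple of $\widehat\sigma$ with $\sigma$ Archimedean. By Theorems \ref{spheres} and \ref{parallel}, $\sigma=\HH^2\res r(\Sph^2\times X)$ in suitable orthonormal coordinates. Lemma \ref{tiling} finishes the proof.
\end{proof}

\subsection{The case of codimension 2}

\begin{proof}[Proof of Theorem \ref{five}]
The sets $\{0\}$, $\{(\pm1,0)\}$ and $\{(\pm1,\pm\sqrt2)\}$ are distance symmetric, and their cones $\Sigma(X)$ are a $3$-plane, $C_0\times\{0\}$ and $C_1$. By Theorem \ref{main}, it suffices to show that every distance symmetric $X\subset\RR^2$ is one of these, up to an orthogonal map.

If $N=1$, then $X=\{0\}$. Let $N\ge2$. The inner product $1-N$ is attained for every $\xi\in X$, so $X=-X$ and $N$ is even. Choose orthonormal coordinates in which
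\[
Q(z):=\sum_{\eta\in X}\ip z\eta^2=az_1^2+bz_2^2.
\]
Taking the trace gives $a+b=N(N-1)$. For $\xi\in X$,
\begin{equation}\label{conics}
\xi_1^2+\xi_2^2=N-1,\qquad a\xi_1^2+b\xi_2^2=\sum_{j=0}^{N-1}(N-1-2j)^2=\frac{N(N^2-1)}3.
\end{equation}
If $a=b$, these equations give $(N-1)/2=(N+1)/3$, so $N=5$, which is odd. Hence $a\ne b$, and \eqref{conics} determines $\xi_1^2$ and $\xi_2^2$. So $X\subset\{(\pm p,\pm q)\}$, say with $0\le p\le q$, and $N$ is $2$ or $4$.

If $N=2$, then $X$ is a pair of opposite unit vectors. If $N=4$, then $q^2+p^2=3$ and $q^2-p^2=1$, so $p=1$ and $q=\sqrt2$.
\end{proof}

\section{The cones $C_k$}

\begin{proof}[Proof of Theorem \ref{family}]
We have $C_k=\Sigma(X)$, where $X\subset\RR^{k+1}$ consists of the $N=2^{k+1}$ points $(\pm2^{l/2})_{l=0}^k$. Fix $\xi\in X$. If $\eta\in X$ differs from $\xi$ in the set of coordinates $J\subset\{0,\dots,k\}$, then
\[
\ip\xi\eta=N-1-2\sum_{l\in J}2^l.
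\]
As $J$ varies, the last sum takes each of the values $0,1,\dots,N-1$ once. So $X$ is distance symmetric, and Theorem \ref{main} applies.
\end{proof}

\end{document}
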